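\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{qn}[thm]{Question}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\Schur{{\mathbb S}}
\def\oo{{\mathfrak o}}
\def\AAA{{\mathcal A}}
\def\BBB{{\mathcal B}}
\def\CCC{{\mathcal C}}
\def\DDD{{\mathcal D}}
\def\KKK{{\mathcal K}}
\def\PPP{{\mathcal P}}
\def\ev{{\mathrm{ev}}}
\def\odd{{\mathrm{odd}}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

\title[Sharp representation stability for manifolds]
{Sharp representation stability for configuration spaces of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hersh and Reiner found the exact point at which the $S_n$-representation on
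the $i^{th}$ cohomology of the configuration space of $n$ ordered points in
$\RR^d$ stabilizes. This paper finds that point for every surface of finite
type. In orientable genus $g$ it is $2i$ for $i\le g$ and
$\max\{2i+2,\,3i+1-2g\}$ for $i>g$. In particular Church's range $n\ge 4i$
improves to $n\ge 3i+1$.

For an arbitrary connected manifold of finite type, the point at which all
cohomology of degree at most $i$ has stabilized is shown to be
$\sigma i+O(1)$, with $\sigma$ given explicitly by homology and the
intersection product. Exact values are also found for all orientable manifolds
with positive first Betti number.
\end{abstract}

\maketitle

\section{Introduction}

The standard example of {\it representation stability} \cite{CF,CEF} is the
rational cohomology of the ordered configuration spaces
$$
\Conf(n,M):=\{(p_1,\ldots,p_n)\in M^n: p_a\ne p_b\text{ for }a\ne b\}.
$$
Throughout, $M$ is a connected manifold without boundary, of dimension
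$d\ge2$, and $\oo$ is its complex orientation local system. We assume that $M$
has {\it finite type}, meaning that $H_*(M;\CC)$ and $H_*(M;\oo)$ are
finite-dimensional. Irreducible $S_n$-representations are indexed by
partitions of $n$. Let $s_i(M)$ be the least $n_0\ge0$ such that, for all
$n\ge n_0$, the irreducible decomposition of $H^i(\Conf(n+1,M);\QQ)$ is
obtained from that of $H^i(\Conf(n,M);\QQ)$ by adding a box to the first row
of each partition. In the language of \cite{HR}, the cohomology
{\it stabilizes sharply} at $s_i(M)$. Two results form the background.

\vskip.1in\noindent
{\bf Theorem.} (Church \cite[Theorem 1]{Church})
{\it For orientable $M$, one has $s_i(M)\le 4i$ if $d=2$, and $s_i(M)\le 2i$
if $d\ge3$.}

\vskip.1in\noindent
{\bf Theorem.} (Hersh and Reiner \cite[Theorem 1.1]{HR})
{\it For $i\ge1$, the number $s_{i(d-1)}(\RR^d)$ equals $3i$ if $d$ is odd,
and $3i+1$ if $d$ is even.}

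\vskip.1in
We extend the second theorem to the generality of the first, and to
nonorientable manifolds. In dimension two the answer is complete. A surface of
finite type is a closed surface with finitely many points removed, and its
{\it genus} is that of the closed surface. In the nonorientable case this is
the number of crosscaps.

\begin{thm}\label{surface-thm}
Let $M$ be a surface and $i\ge1$.
\begin{enumerate}
\item[(a)] If $M$ is orientable of genus $g$, then
$$
s_i(M)=\begin{cases}
2i&\text{ for }i\le g,\\
\max\{2i+2,\ 3i+1-2g\}&\text{ for }i>g.
\end{cases}
$$
\item[(b)] If $M$ is nonorientable of genus $h$, then, outside case {\rm(c)},
$$
s_i(M)=\max\{2i,\ \lfloor 5i/2\rfloor-2(h-1)-\epsilon\},
$$
where $\epsilon=1$ if $M$ is closed and $i$ is odd, and $\epsilon=0$ otherwise.
\item[(c)] For $M=\RR\PP^2$ and $i$ odd, one has $s_1=0$, $s_3=2$, and
$s_i=5(i-3)/2$ for $i\ge5$.
\end{enumerate}
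In particular, every surface has $s_i(M)\le3i+1$, with equality exactly in
orientable genus $0$.
\end{thm}

The second result covers all manifolds. It uses four numbers, each taken to be
$\infty$ when no such $j$ exists:
\begin{itemize}
\item $r_1$ is the least $j>0$ with $H_j(M;\CC)\ne0$;
\item $r_2$ is the least even $j>0$ for which some nonzero $c\in H_j(M;\CC)$
has self-intersection $c\cdot c=0$ in $H_{2j-d}(M;\oo)$;
\item $r_3$ is the least $j\ge0$ with $H_j(M;\oo)\ne0$;
\item $r_4$ is the least odd $j$ with $H_j(M;\oo)\ne0$ if $d$ is even, and is
$\infty$ if $d$ is odd.
\end{itemize}

\begin{thm}\label{slope-thm}
For every $M$ one has $\max_{j\le i}s_j(M)=\sigma(M)\,i+O(1)$ as
$i\to\infty$, where
$$
\sigma(M):=\max\left\{\frac1{r_1},\ \frac2{r_2},\ \frac3{r_3+d-1},\
\frac4{r_4+d-1},\ \frac5{2d-2}\right\}.
$$
For orientable $M$ this reduces to
$\sigma(M)=\max\{1/r_1,\ 2/r_2,\ 3/(d-1)\}$.
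\end{thm}

\noindent
The maximum over $j\le i$ is needed, since individual cohomology groups may
vanish. When the first Betti number is positive, one can remove both the
maximum and the error term, except possibly for nonorientable $3$-manifolds.

\begin{thm}\label{betti-thm}
Let $d\ge3$ and $\beta:=\dim H_1(M;\QQ)$. If $d=3$, assume that $M$ is
orientable, and let $m$ be the rank of the intersection pairing between
$H_1(M;\QQ)$ and $H_2(M;\QQ)$. Then
$$
s_i(M)\le i+\min\{i,\beta\}+\epsilon_i,
\qquad\text{with equality for all $i$ if }\beta>0.
$$
Here $\epsilon_i=\max\{0,\lfloor(i-\beta-m)/2\rfloor\}$ if $d=3$. If $M$ is an
orientable $4$-manifold with zero intersection form on $H_2(M;\QQ)$ and
$i\ge\beta+3$, then $\epsilon_i=1$. In all other cases $\epsilon_i=0$.
\end{thm}

\noindent
Thus for orientable $M$ with $d\ge3$, Church's bound $2i$ is attained exactly
when $i\le\beta$.

Other stable ranges for general manifolds, some valid with integer
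coefficients, are due to Church, Ellenberg and Farb \cite[\S6.3]{CEF}, Miller
and Wilson \cite{MW}, and Bahran \cite{Bahran}. Bahran's range for
multiplicities is twice a bound on the degree of polynomial growth of the
Betti numbers. For the torus, Pagaria \cite{Pagaria} showed that this degree
is $2i-2$ when $i\ge3$, so a range of that form is at best $4i-4$, while
Theorem~\ref{surface-thm} gives $3i-1$. The classes that we use for the lower
bound in Theorem~\ref{surface-thm}(a) generalize hook-shaped classes that
Pagaria found in genus one.

The key idea of \cite{HR} is that stabilization is governed by $|\mu|+\mu_1$,
for the partitions $\mu$ occurring among the generators of the cohomology. For
$\RR^d$ these generators are explicit plethysms. For general $M$ they must be
replaced by the cohomology of a differential graded algebra $\BBB$, reviewed
in Section~\ref{review-section}. Section~\ref{tool-section} shows that
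$|\mu|+\mu_1$ still governs stabilization, even for closed $M$.
Section~\ref{bounding-section} proves vanishing results for $H(\BBB)$.
Sections~\ref{surface-section}--\ref{betti-section} prove the three theorems,
and Section~\ref{remark-section} records what remains open.

\section{Review}\label{review-section}

\subsection{Polynomial functors}
We work over $\CC$, which does not change multiplicities. Schur--Weyl duality
replaces a sequence of $S_n$-representations $U_n$ by the functor
$V\mapsto\bigoplus_nU_n\otimes_{S_n}V^{\otimes n}$, and the irreducible
indexed by $\lambda$ by the Schur functor $\Schur_\lambda$; see \cite{SS}. The
Pieri rule, in the form \cite[Lemma 2.3]{HR}, says that
$\Schur_{(n-|\nu|,\nu)}(V)$ occurs in $\Sym(V)\otimes\Schur_\mu(V)$ at most
once, and that it occurs exactly when
\begin{equation}\label{Pieri}
\nu\subseteq\mu,\quad \mu/\nu\text{ is a horizontal strip,}\quad\text{and}\quad
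n\ge|\nu|+\mu_1.
\end{equation}

Write $V=\CC x\oplus W$, where $\dim W$ is finite but as large as needed. A
vector of degree $a$ in $x$ and degree $b$ in $W$ is said to have {\it level}
$$
\phi:=2a+b.
$$
The largest level occurring in $\Schur_\mu(V)$ is $|\mu|+\mu_1$.

\subsection{A model for the cohomology}
Let $\AAA_k$ denote the compactly supported cochains of $M$ with coefficients
in $\oo^{\otimes k}$, in a commutative model such as differential forms,
placed in nonpositive homological degrees. Let $\bigoplus_{k\ge1}L_k$ be the
free graded Lie algebra on $V^*$, with $V^*$ in homological degree $d-1$.

\begin{thm}[{Knudsen \cite{Knudsen1,Knudsen2}; Petersen
\cite[first main theorem and final section]{Petersen}}]
The Chevalley--Eilenberg cohomology of the differential graded Lie algebra
$\bigoplus_k\AAA_k\otimes L_k$ is isomorphic, naturally in $V$, to
$\bigoplus_nH^*(\Conf(n,M);\CC)\otimes_{S_n}V^{\otimes n}$.
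\end{thm}

Since polynomial functors form a semisimple category, homotopy transfer
\cite[\S10.3]{LV} can be carried out naturally in $V$. By Poincar\'e duality,
the same cohomology is therefore computed by a free graded-commutative algebra
$$
\CCC=\Sym\Big(\bigoplus_{j\ge0,\ k\ge1}
H^j(M;\oo^{\otimes(k-1)})\otimes L_k^*\Big).
$$
Its differential $\partial$ is a derivation, natural in $V$, with no linear
part. The quadratic part of $\partial$ is dual to the tensor product of the
intersection product and the Lie bracket.

A generator in the summand $(j,k)$ that has degree $b$ in $W$ is said to have
{\it type} $(j,k,b)$. It has
\begin{equation}\label{degree-level}
\deg=j+(k-1)(d-1),\qquad \phi=2k-b.
\end{equation}
If a product of $s\ge2$ generators of types $(j_l,k_l,b_l)$ occurs in its
differential, then
\begin{equation}\label{term-rule}
\textstyle\sum k_l=k,\qquad\sum b_l=b,\qquad\sum j_l=j+(s-1)(d-1)+1.
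\end{equation}

We need two facts about the free Lie algebra. Let $x^*\in V^*$ be dual to $x$.
\begin{itemize}
\item Its part with $b=0$ is spanned by $x^*$ and $[x^*,x^*]$, and the latter
is nonzero only for even $d$. We write $z$ for the generator of type
$(0,2,0)$. It has odd degree, and exists exactly when $d$ is even and $M$ is
orientable.
\item The part of $L_k$ with $b=1$ is $(\ad x^*)^{k-1}W^*\cong W^*$. For even
$d$ one has $\ad[x^*,x^*]=2(\ad x^*)^2$.
\end{itemize}

The generators with $(j,k)=(0,1)$ are cocycles spanning a copy of $V$. Our
main object is the {\it reduced model}
$$
\BBB:=\CCC/(V).
$$
It is free on the remaining generators, all of positive degree, so each
$\BBB^i$ is a finite sum of Schur functors. The {\it multidegree} of a
monomial is the triple $(a,b,i)$ of its degree in $x$, its degree in $W$, and
its cohomological degree.

\subsection{Degenerating a differential}
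Assign a real {\it mass} to each generator, and extend additively to
monomials. Suppose that no term of $\partial\gamma$ has smaller mass than
$\gamma$, for each generator $\gamma$, and let $\partial_0$ be the
mass-preserving part of $\partial$. The spectral sequence of the mass
filtration gives $\dim H(\partial)\le\dim H(\partial_0)$ in each multidegree.
The same holds for any finer grading for which $\partial$ is homogeneous. We
then say that $\partial$ {\it degenerates} to $\partial_0$. For example, the
mass $1-\deg\gamma$ degenerates $\partial$ to its quadratic part.

\section{A tool for complexes of free modules}\label{tool-section}

Let $\phi_i$ be the largest level occurring in $H^i(\BBB)$, with $\phi_i=0$ if
this group vanishes. The next lemma extends to complexes the criterion of
Hersh and Reiner \cite[Lemma 2.2]{HR}, which builds on work of Hemmer
\cite{Hemmer}. Here $H(\BBB)$ plays the role that FI-hyperhomology plays in
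\cite{MW}.

\begin{lem}\label{onset-lemma}
For $i\ge1$ one has $s_i(M)\le\max\{\phi_{i-1},\phi_i\}$, and
$s_i(M)=\phi_i$ whenever $\phi_i>\phi_{i-1}$. Consequently
$\max_{j\le i}s_j(M)=\max_{j\le i}\phi_j$.
\end{lem}

\begin{proof}
The complex $\CCC$ consists of free $\Sym(V)$-modules
$\Sym(V)\otimes\BBB^i$. Choose a natural complement $E$ to the cocycles in
$\BBB$. Then $E$ and $\partial E$ freely generate an acyclic subcomplex of
$\CCC$. The quotient is a complex $F$ of $\Sym(V)$-modules with the same
cohomology as $\CCC$, and with
$$
F^i=\Sym(V)\otimes H^i(\BBB),\qquad\partial F\subseteq V\cdot F.
$$

Let $F_\nu(n)$ be the subcomplex of highest weight vectors of weight
$(n-|\nu|,\nu)$, taken to be zero if this is not a partition. The dimension of
$H^i(F_\nu(n))$ is the multiplicity of $(n-|\nu|,\nu)$ in $H^i(\Conf(n,M))$.
Multiplication by the highest weight vector $x$ is an injective chain map
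$F_\nu(n)\to F_\nu(n+1)$. If $n\ge\max\{\phi_{i-1},\phi_i\}$, then
\eqref{Pieri} shows that it is bijective in degrees $i-1$ and $i$. Being
injective in degree $i+1$, it is bijective on $H^i$. This proves the
inequality.

Now suppose $\phi_i>\phi_{i-1}$. Choose $\Schur_\mu$ in $H^i(\BBB)$ with
$|\mu|+\mu_1=\phi_i$. By \eqref{Pieri}, the summand
$\Sym(V)\otimes\Schur_\mu$ of $F^i$ contains $\Schur_\lambda$ for
$\lambda=(\mu_1,\mu)$. The differential maps this summand into summands
$\Sym(V)\otimes\Schur_{\mu'}$ with $|\mu'|<|\mu|$, and these do not contain
$\Schur_\lambda$. Nor does $F^{i-1}$ contain $\Schur_\lambda$: by
\eqref{Pieri} this would need some $\Schur_{\mu'}$ in $H^{i-1}(\BBB)$ with
$\mu'\supseteq\mu$, forcing $\phi_{i-1}\ge\phi_i$. Hence $\lambda$ occurs in
$H^i(\Conf(\phi_i,M))$. Since $\lambda_1=\lambda_2$, it does not arise by
adding a box to the first row of a partition. So $s_i(M)\ge\phi_i$.

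For the last assertion, use $s_0=\phi_0=0$ and consider the first $j$ at which
the maximum of the $\phi_j$ is attained.
\end{proof}

\section{Bounding the cohomology of the reduced model}\label{bounding-section}

\subsection{Two vanishing lemmas}
Below, $\alpha$ runs over $1,\ldots,m$ and $u$ runs over an index set. The
symbol $\#y$ denotes the total number of factors $y_u$ in a monomial, and
likewise for other letters. Generators whose differential is not given are
cocycles.

\begin{lem}\label{Kostant-lemma}
Consider the free graded-commutative algebra on odd generators $\xi_\alpha$
and generators $y_u,\theta_{\alpha u}$, where $\theta_{\alpha u}$ has the
parity of $y_u$, with $\partial y_u=\sum_\alpha\xi_\alpha\theta_{\alpha u}$.
Its cohomology vanishes unless $\#\theta\ge(m-\#\xi)\,\#y$.
\end{lem}

\begin{proof}
Let $\mathfrak{gl}_{m+1}$ act on each span of
$\theta_{1u},\ldots,\theta_{mu},y_u$ by the standard representation. The
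algebra generated by these elements is a sum of polynomial representations
$\Schur_\lambda(\CC^{m+1})$. Our complex computes the cohomology, with
coefficients in this algebra, of the abelian nilradical $\mathfrak u$ spanned
by the matrix units $E_{\alpha,m+1}$. By Kostant's theorem \cite{Kostant},
$H^l(\mathfrak u;\Schur_\lambda)$ is the irreducible
$\mathfrak{gl}_m\times\mathfrak{gl}_1$-module of highest weight
$$
(\lambda_1,\ldots,\lambda_{m-l},\ \lambda_{m-l+2}-1,\ldots,\lambda_{m+1}-1;\
\lambda_{m-l+1}+l).
$$
Here $l=\#\xi$, and $\mathfrak{gl}_1$ acts by $\#y+\#\xi$. So
$\#y=\lambda_{m-l+1}$, and
$\#\theta=|\lambda|-\#y\ge\lambda_1+\cdots+\lambda_{m-l}\ge(m-l)\#y$.
\end{proof}

The second lemma is proved with a Laplacian, as in \cite{Kostant}. Getzler
\cite{Getzler} applied this method to related Lie algebras.

\begin{lem}\label{Laplace-lemma}
Consider the free graded-commutative algebra on even generators
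$\tau_\alpha,y_u$ and odd generators $\eta_{\alpha u}$, with
$\partial y_u=\sum_\alpha\tau_\alpha\eta_{\alpha u}$. Its cohomology with
$\#y>0$ vanishes unless $\#\tau=0$ and $\#\eta\ge m$.
\end{lem}

\begin{proof}
Use the Hermitian inner product for which multiplication by a generator is
adjoint to differentiation by it. Put
$D_\alpha=\sum_u\eta_{\alpha u}\,\partial/\partial y_u$, so that
$\partial=\sum_\alpha\tau_\alpha D_\alpha$, and let $R_u$ be multiplication by
$\sum_\alpha\tau_\alpha\eta_{\alpha u}$. The commutation relations give
$$
D_\alpha D_{\alpha'}^*+D_{\alpha'}^*D_\alpha
=\delta_{\alpha\alpha'}\,\#y
+\sum_u\eta_{\alpha u}\frac{\partial}{\partial\eta_{\alpha'u}},
$$
and hence
$$
\partial\partial^*+\partial^*\partial
=\#\tau\cdot\#y+\sum_uR_uR_u^*+\sum_\alpha D_\alpha^*D_\alpha.
$$
All terms on the right are positive semidefinite. So a nonzero homogeneous
harmonic element $f$ with $\#y>0$ has $\#\tau=0$, and $D_\alpha f=0$ for all
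$\alpha$.

Decompose $f$ according to the number of factors $\eta_{\alpha u}$ with each
first index $\alpha$. Every component is killed by every $D_\alpha$. If
$\#\eta<m$, then a nonzero component omits some index $\alpha$. Its vanishing
under this $D_\alpha$ forces all its $y$-derivatives to vanish, contradicting
$\#y>0$.
\end{proof}

\subsection{Principal generators}
We apply these lemmas in three cases:
\begin{enumerate}
\item[(O)] $M$ is an orientable surface of genus $g$;
\item[(N)] $M$ is a nonorientable surface of genus $h$;
\item[(T)] $M$ is an orientable $3$-manifold.
\end{enumerate}
Let $m$ be the rank of the intersection pairing
$H_1(M;\CC)\times H_{d-1}(M;\oo)\to\CC$. For surfaces this pairing is pulled
back from the closed surface along surjections, so $m=2g$ in case (O) and
$m=h-1$ in case (N).

The generators of $\BBB$ with $(j,b)=(0,1)$ will be called $y_u$. They are
indexed by pairs $u=(k,w)$, with $w$ in a basis of $W$. Here $k\ge2$ in cases
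(O) and (T), while $k\ge3$ is odd in case (N), because there $H^0(M;\oo)=0$.
Putting the intersection pairing in normal form yields the following
{\it principal} generators, listed with their types.
$$
\begin{array}{c|cccccc}
 & z&\xi_\alpha&\tau_\alpha&y_u&\theta_{\alpha u}&\eta_{\alpha u}\\ \hline
\mathrm{(O)}&(0,2,0)&(1,1,0)&&(0,k,1)&(1,k-1,1)&\\
\mathrm{(N)}&&(1,1,0)&(1,2,0)&(0,k,1)&(1,k-1,1)&(1,k-2,1)\\
\mathrm{(T)}&&&(2,1,0)&(0,k,1)&&(1,k-1,1)
\end{array}
$$
Complete them to a homogeneous basis of the generators of $\BBB$. By the two
facts about the free Lie algebra, they can be normalized so that the terms of
$\partial y_u$ and $\partial z$ that are products of two principal generators
are
\begin{equation}\label{principal-differential}
\partial_0y_u=\sum_{\alpha=1}^m
(\xi_\alpha\theta_{\alpha u}+\tau_\alpha\eta_{\alpha u}),
\qquad\partial_0z=\omega.
\end{equation}
Letters absent from the table are omitted from these formulas, and $\omega$ is
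a symplectic form in $\xi_1,\ldots,\xi_{2g}$. Let $\KKK$ be the algebra on the
principal generators, with the differential \eqref{principal-differential}.

\begin{lem}\label{principal-lemma}
In each multidegree, $\dim H(\BBB)$ is at most the dimension of
$$
H(\KKK)\otimes\Sym(\text{nonprincipal generators}).
$$
\end{lem}

\begin{proof}
First degenerate $\partial$ to its quadratic part. Then give mass $0$ to the
principal generators with $b=0$, mass $1$ to those with $b=1$, and mass
$1+j/4$ to the nonprincipal ones. Let $\gamma'\gamma''$ be a term of
$\partial\gamma$, so that $j'+j''=j+d$. If neither factor has mass $0$, the
term has mass at least $2$, which exceeds the mass of $\gamma$.

So suppose that $\gamma'$ has mass $0$. Then $b'=0$ and $j'<d$, so $b''=b$ and
$j''>j$. If $\gamma''$ is nonprincipal, its mass exceeds that of $\gamma$. If
$\gamma''$ is principal with $b''=1$, then $j''=1$ and $j=0$, so $\gamma$ is
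some $y_u$. If $\gamma''$ is principal with $b''=0$, then $\gamma$ has $b=0$
and $k\ge2$, so $d=2$, $j=0$ and $\gamma=z$. Thus no term lowers the mass, and
the terms preserving it are those in \eqref{principal-differential}.
\end{proof}

\section{Proof of Theorem~\ref{surface-thm}}\label{surface-section}

The formulas in parts (a) and (b) are strictly increasing in $i$. Apart from
$\RR\PP^2$, which we treat last, Lemma~\ref{onset-lemma} therefore reduces the
theorem to showing that they compute $\phi_i$. For $d=2$, equation
\eqref{degree-level} gives
\begin{equation}\label{excess}
\phi-2\deg=2-2j-b
\end{equation}
on generators. This equals $2$ on $z$ and $1$ on each $y_u$, and is at most
$0$ on all other generators of $\BBB$. It is $0$ on $\xi_\alpha,\tau_\alpha$
and $-1$ on $\theta_{\alpha u},\eta_{\alpha u}$.

\subsection{Orientable surfaces}
\emph{Upper bound for $i>g$.} Giving $z$ mass $-1$ and all else mass $0$
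degenerates $\KKK$ to the complex of Lemma~\ref{Kostant-lemma} tensored with
the exterior algebra on $z$. So by Lemma~\ref{principal-lemma}, each
multidegree in which $H^i(\BBB)\ne0$ contains a monomial with
\begin{equation}\label{orientable-inequality}
\#\theta\ge(2g-\#\xi)\,\#y.
\end{equation}
If $\#\xi<2g$, then $\#\theta\ge\#y$, and \eqref{excess} gives $\phi\le2i+2$.
Suppose $\#\xi=2g$. The quantity $3\deg-\phi$ is $-1$ on the odd generator
$z$, is $1$ on each $\xi_\alpha$, and is nonnegative on all other generators.
Hence $\phi\le3i+1-2g$.

\emph{Upper bound for $1\le i\le g$.} By Lemma~\ref{principal-lemma} and
\eqref{excess}, it suffices to show that $H(\KKK)$ has no class of degree at
most $g$ with $\phi>2\deg$. This cohomology is graded by $q=\#z+\#y$ and
$N=\#y+\#\theta$, and $\phi-2\deg=2q-N$. Suppose that it is nonzero in some
degree at most $g$, with $2q>N$. As above, there is a monomial with these
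gradings that satisfies \eqref{orientable-inequality}. If it had $\#y\ge1$,
its degree would be at least $\#\xi+\#\theta\ge2g>g$. So $q=\#z\le1$, which
leaves only $q=1$ and $N\in\{0,1\}$.

Let $\Lambda$ be the exterior algebra on $\xi_1,\ldots,\xi_{2g}$. We use two
standard facts: multiplication by $\omega$ is injective on $\Lambda^l$ for
$l\le g-1$, and $\Lambda^l/\omega\Lambda^{l-2}$ is a nonzero irreducible
$Sp_{2g}$-module for $l\le g$.

If $N=0$, a cocycle has the form $zf$ with $\deg f\le g-1$ and $\omega f=0$.
So it is zero.

If $N=1$, the complex splits according to $u$, and a cocycle has the form
$fy_u+z\sum_\alpha f_\alpha\theta_{\alpha u}$. Here $f\in\Lambda^l$ and
$f_\alpha\in\Lambda^{l-1}$ with $l\le g-1$, and
$\xi_\alpha f=\pm\omega f_\alpha$ for all $\alpha$. The elements of
$\Lambda^l/\omega\Lambda^{l-2}$ killed by every $\xi_\alpha$ in
$\Lambda/\omega\Lambda$ form an $Sp_{2g}$-submodule. It is proper, because
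$\Lambda^{l+1}/\omega\Lambda^{l-1}\ne0$, and hence it is zero. So
$f=\omega f'$. After subtracting the coboundary of $zf'y_u$, we may assume
$f=0$. Then $\omega f_\alpha=0$, so all $f_\alpha$ vanish. This proves
$\phi_i\le2i$.

\emph{Lower bounds.} Killing all generators other than the $\xi_\alpha$ gives
a chain map $\BBB\to\Lambda/\omega\Lambda$, where the target has zero
differential. So for $i\le g$, some element of $\Lambda^i$ is a nontrivial
cocycle. It has level $2i$.

For $g<i\le2g+1$, choose a nonzero $f\in\Lambda^{i-1}$ with $\omega f=0$; this
is possible since $\dim\Lambda^{i-1}>\dim\Lambda^{i+1}$. Then $zf$ is a
cocycle of level $2i+2$. For $i>2g+1$, take
$$
z\,\xi_1\cdots\xi_{2g}\,y_{(2,w_1)}\cdots y_{(2,w_{i-2g-1})}
$$
with distinct basis vectors $w_l$. In $\BBB$, the differentials of $z$ and
$y_{(2,w)}$ are exactly those in \eqref{principal-differential}. So this is a
cocycle, of level $3i+1-2g$.

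Both of these cocycles have degree $i+1$ in $x$. On a generator, the degree in
$x$ minus the cohomological degree is $1-j-b$, which is positive only for $z$.
So no element of $\BBB^{i-1}$ has degree $i+1$ in $x$, and neither cocycle is
a coboundary. This proves (a).

\subsection{Nonorientable surfaces}
\emph{Upper bound.} The cohomology of $\KKK$ is graded by $\#y$, by
$\#\eta+\#\theta$, and by $\#\eta-\#\tau$. Consider a graded piece in which it
is nonzero and $\phi>2\deg$. By \eqref{excess}, this inequality means
$\#y>\#\eta+\#\theta$.

Giving mass $1$ to the $\xi_\alpha$ and mass $0$ to all else degenerates the
differential to that of Lemma~\ref{Laplace-lemma}. Hence $\#\eta-\#\tau\ge m$
throughout our piece. Giving mass $1$ to the $\tau_\alpha$ instead degenerates
it to that of Lemma~\ref{Kostant-lemma}. Hence some monomial in the piece has
$\#\theta\ge(m-\#\xi)\#y$, which forces $\#\xi=m$.

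By Lemma~\ref{principal-lemma}, each multidegree in which $H^i(\BBB)\ne0$ and
$\phi>2i$ therefore contains a monomial divisible by $\xi_1\cdots\xi_m$ and
having $\#\eta\ge m$. Put $\delta=\frac52\deg-\phi$. By \eqref{excess}, its
values on generators are as follows:
\begin{itemize}
\item $0$ on type $(0,3,1)$, and $\frac12$ on type $(1,1,0)$;
\item one of $\frac32,\frac52,\ldots$ on each $\eta_{\alpha u}$;
\item at least $1$ on everything else.
\end{itemize}
So our monomial has $\delta\ge\frac m2+\frac{3m}2=2m$, giving
$\phi\le\lfloor5i/2\rfloor-2m$. If $M$ is closed, the $\xi_\alpha$ are the
only generators of type $(1,1,0)$, so either $\delta=2m$ or $\delta\ge2m+1$.
For odd $i$ the number $\delta$ is not an integer, so then
$\delta\ge2m+\frac32$, that is, $\phi\le\lfloor5i/2\rfloor-2m-1$.

\emph{Formality.} For the lower bounds, we first show that $\partial$ may be
taken quadratic. Write the orientation double cover of $M$ as $S\setminus P$,
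where $P$ is finite and $S$ is a compact Riemann surface on which the deck
transformation is antiholomorphic. The complexes $\AAA_k$ are the eigenspaces
of this involution on $\Omega_c(S\setminus P)$. That algebra is equivariantly
quasi-isomorphic to the homotopy fibre
$$
\{(f,\gamma)\in\Omega(S)\times\CC^P[t,dt]:\gamma(0)=0,\ \gamma(1)=f|_P\}.
$$
The quasi-isomorphisms $\Omega(S)\leftarrow\ker d^c\to H^*(S)$ of \cite{DGMS}
are equivariant and commute with restriction to $P$. So $\Omega(S)$ may be
replaced here by $H^*(S)$. If $P$ is empty, the differential is now zero.
Otherwise the fibre contains the quasi-isomorphic subalgebra
$H^{>0}(S)\oplus Q\,dt$ with zero differential, where $Q\subset\CC^P$ consists
of the functions with sum zero. In either case we may take $\partial$ to be
quadratic.

\emph{Lower bounds.} By \eqref{term-rule}, a product of two generators with
$k$ odd and $j\le1$ can occur only in the differential of a generator with $k$
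even and $j=0$. There is no such generator. So a nonzero monomial cocycle in
generators with $k$ odd and $j\le1$ is not a coboundary. For the same reason,
$\partial$ vanishes on the part of $\BBB$ with $b=0$. If $m\ge1$, the classes
$\tau_1^l$ and $\xi_1\tau_1^l$ now show that $\phi_i\ge2i$ for all $i$.

It remains to attain the second term of the maximum in (b), when $m=0$ or when
that term exceeds $2i$. In both situations $i\ge2m$. Fix $u=(3,w)$. In $\BBB$,
the differential of $y_u$ is exactly that in \eqref{principal-differential}.
So for $l\ge0$ the monomial
$$
\xi_1\cdots\xi_m\,\eta_{1u}\cdots\eta_{mu}\,y_u^{\,l}
$$
is a nontrivial cocycle, of degree $2m+2l$ and with $\delta=2m$. This settles
even $i$. Let $i$ be odd. If $M$ is not closed, then $\dim H^1(M)>m$, and we
multiply by a further generator of type $(1,1,0)$ to get $\delta=2m+\frac12$.
If $M$ is closed and $m\ge1$, we multiply by $\eta_{1u'}$, where $u'=(3,w')$
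and $w'\ne w$, to get $\delta=2m+\frac32$. This proves (b) for
$M\ne\RR\PP^2$.

\subsection{The projective plane}
For even $i$, the arguments above give $\phi_i=5i/2>\phi_{i-1}$. So
$s_i=5i/2$, which completes (b).

For odd $i$, we use the theorem of Gonz\'alez, Guzm\'an-S\'aenz and
Xicot\'encatl \cite{GGX}: for $n\ge2$, the ring $H^*(\Conf(n,\RR\PP^2);\CC)$
is the tensor product of an exterior algebra on one class of degree $3$ and an
algebra generated in degree $2$. In particular $H^3$ is one-dimensional. It is
the trivial representation, because the part of $\CCC$ with $b=0$ has zero
differential and is generated by $x$ and a class of type $(2,2,0)$. Hence
$H^i\cong H^{i-3}$ as $S_n$-representations for odd $i$ and $n\ge2$. For
$n\le1$ there is no cohomology in positive degree. Part (c) follows. \qed

\section{Proof of Theorem~\ref{slope-thm}}\label{slope-section}

By Lemma~\ref{onset-lemma}, we must show that
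$\max_{j\le i}\phi_j=\sigma(M)i+O(1)$. The simpler formula for orientable $M$
then follows, since $r_3=0$ and $r_4\ge r_1$, and since $4/(r_4+d-1)$ lies
between $1/r_4$ and $3/(d-1)$. All constants below are independent of
$\dim W$.

Let $X$ and $Y$ be the spans of the generators of $\BBB$ with $(k,b)=(1,0)$
and $(k,b)=(2,0)$, respectively. They are finite-dimensional. Subscripts
$\ev$ and $\odd$ will refer to the parity of the cohomological degree. The
part of $\BBB$ with $b=0$ is $\PPP=\Sym(X\oplus Y)$, with $\partial X=0$ and
$\partial Y\subseteq\Sym^2X$. This is the reduced form of the complex used in
\cite{Knudsen1} for unordered configuration spaces. Put
$$
\sigma_+:=\max\left\{\frac1{r_1},\ \frac3{r_3+d-1},\ \frac5{2d-2}\right\}.
$$
Treating $k=1$, $k=2$ and $k\ge3$ separately in \eqref{degree-level} shows
that every generator with $b\ge1$ has $\phi\le\sigma_+\deg$. Equality forces
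$b=1$, and it holds for at least one of the types $(r_1,1,1)$, $(r_3,2,1)$ and
$(0,3,1)$.

\subsection{The upper bound}
Give mass $0$ to the generators with $b=0$, and mass $1-k$ to the others. By
\eqref{term-rule}, this degenerates $\BBB$ to the tensor product of $\PPP$ and
a free algebra, with zero differential, on the generators with $b\ge1$. So it
suffices to show that $\phi\le\sigma(M)\deg+O(1)$ on $H(\PPP)$.

Next give mass $1$ to $X_\odd$, and mass $0$ to the other generators of
$\PPP$. This degenerates $\PPP$ to the tensor product of three factors.
\begin{itemize}
\item The exterior algebra on $X_\odd$, which is finite-dimensional.
\item The polynomial ring on $Y_\ev$. Its generators have $j$ odd, so here
$\phi\le\frac4{r_4+d-1}\deg$.
\item The Koszul complex over $\Sym(X_\ev)$ of the quadrics defining
$c\cdot c=0$, for $c\in\bigoplus_{j>0\text{ even}}H_j(M;\CC)$. For odd $d$
there are no quadrics, and $c\cdot c=0$ holds automatically.
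\end{itemize}
The Koszul homology is finitely generated over the quotient $R$ of
$\Sym(X_\ev)$ by these quadrics. If $c\ne0$ and $c\cdot c=0$, then the lowest
nonzero homogeneous component of $c$ also has square zero, and so has degree
at least $r_2$. By the Nullstellensatz, the quotient of $R$ by the variables
of degree at least $r_2$ is finite-dimensional. So $R$ is a finite module over
the polynomial ring in those variables, each of which has level $2$. Hence
$\phi\le\frac2{r_2}\deg+O(1)$ on the Koszul homology, and the upper bound
follows.

\subsection{The lower bound}
We pass to quotients of $\BBB$ by one generator at a time. This is modelled on
the F\'elix--Halperin mapping theorem in rational homotopy theory
\cite[\S29]{FHT}.

Call a multidegree $v=(a,b,i)$ a {\it ray} of a quotient $\DDD$ of $\BBB$ if,
for every $N$ and for $\dim W\ge N$, the cohomology of $\DDD$ is nonzero in
some multidegree $Nv+O(1)$ whose degree in $W$ is exactly $Nb$. It suffices to
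find rays of $\BBB$ whose slopes $(2a+b)/i$ are $2/r_2$ (if $r_2<\infty$),
$4/(r_4+d-1)$ (if $r_4<\infty$), and $\sigma_+$.

Let $\zeta$ be an even generator with $b=0$ that is a cocycle in a free
quotient $\DDD$. The long exact sequence of
$0\to\DDD\xrightarrow{\zeta}\DDD\to\DDD/(\zeta)\to0$ shows that
\begin{equation}\label{even-step}
\text{every ray of }\DDD/(\zeta)\text{ is a ray of }\DDD.
\end{equation}

\emph{The slope $2/r_2$.} Choose a nonzero $c\in H_{r_2}(M;\CC)$ with
$c\cdot c=0$. Evaluating $X$ at $c$ and sending $Y$ to zero defines an algebra
map $\PPP\to\CC$ that kills all coboundaries. So if $f\in X$ has degree $r_2$
and $f(c)=1$, then no power of $f$ is a coboundary.

\emph{The slope $4/(r_4+d-1)$.} In $\PPP/(X_\ev)$, the generators in $Y_\ev$
are cocycles, since $\partial Y_\ev\subseteq X_\ev X_\odd$. They occur in no
differential. So the powers of a generator of type $(r_4,2,0)$ are nontrivial
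there, and \eqref{even-step} applies.

\emph{The slope $\sigma_+$.} Put $e:=\phi-\sigma_+\deg$. Among the generators
with $b=1$ and $e=0$, choose a type $(j_0,k_0,1)$ with $k_0$ least, and let
$v$ be its multidegree.

In $\BBB/(X,Y)$, all generators with $b=1$ are cocycles by \eqref{term-rule}.
So a product of $N$ distinct generators of type $(j_0,k_0,1)$ is a cocycle. It
is not a coboundary, since a primitive would have $e>0$, while all monomials
of $\BBB/(X,Y)$ have $e\le0$. Thus $v$ is a ray of $\BBB/(X,Y)$.

One obtains this quotient from $\BBB$ by killing bases of
$X_\ev,Y_\ev,X_\odd,Y_\odd$, in that order. Each generator is a cocycle at the
moment it is killed. In view of \eqref{even-step}, it remains to treat a step
$\DDD\to\DDD'=\DDD/(\zeta)$ with $\zeta$ odd, assuming that $v$ is a ray of
$\DDD'$. The generators of $\DDD'$ with $b=0$ are all odd, so $e$ is bounded
above on $\DDD'$.

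The sequence $0\to\zeta\DDD'\to\DDD\to\DDD'\to0$ has a connecting map
$\vartheta:H(\DDD')\to H(\DDD')$. It preserves $b$, lowers $a$, and shifts the
multidegree by a fixed vector, so it changes $e$ by a constant $\kappa$. A
nonzero homogeneous class that lies in the kernel of $\vartheta$, or outside
its image, gives nonzero cohomology of $\DDD$ in a multidegree at bounded
distance. Start with a nonzero class $f$ in multidegree $Nv+O(1)$, so that
$e(f)=O(1)$. We find such a class within a bounded number of steps from $f$.
\begin{itemize}
\item If $\kappa>0$, the upper bound on $e$ shows that a bounded power of
$\vartheta$ kills $f$. Take the last nonzero iterate.
\item If $\kappa<0$, then $f$ can be pulled back along $\vartheta$ only
boundedly many times. Take the last preimage.
\item Suppose $\kappa=0$. Since $\sigma_+\ge5/(2d-2)$, the value of $e$ on
generators tends to $-\infty$ with $k$. So a monomial of $\DDD'$ with $b=N$
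and $e=e(f)$ is a product of generators with $b=1$ and $e=0$, and of boundedly
many other generators, each with bounded $k$. By the minimality of $k_0$, it
has $a\ge(k_0-1)N-O(1)$. But $f$ has $a=(k_0-1)N+O(1)$, and $\vartheta$ lowers
$a$. So again a bounded power of $\vartheta$ kills $f$.
\end{itemize}
Thus $v$ is a ray of $\DDD$, and by induction a ray of $\BBB$. \qed

\section{Proof of Theorem~\ref{betti-thm}}\label{betti-section}

Put $\beta_i=\min\{i,\beta\}$. The function $i+\beta_i+\epsilon_i$ is strictly
increasing. By Lemma~\ref{onset-lemma}, it suffices to show that it bounds
$\phi_i$, and that it equals $\phi_i$ when $\beta>0$. There are $\beta$
generators of type $(1,1,0)$. They are odd, of degree $1$, so a monomial of
degree $i$ contains at most $\beta_i$ of them. Let $\Xi$ be the product of all
of them. By \eqref{degree-level}, a generator has
\begin{equation}\label{excess-one}
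\phi-\deg=2-j-b-(k-1)(d-3).
\end{equation}

\subsection{Upper bounds}
Let $d\ge4$. On the generators of $\BBB$, the quantity \eqref{excess-one} is
positive only for type $(1,1,0)$, and for $z$ when $d=4$. In both cases it
equals $1$. So a cochain of degree $i$ and level greater than $i+\beta_i$ can
exist only if $M$ is an orientable $4$-manifold and $i\ge\beta+3$. It then has
level $i+\beta+1$, and has the form $z\,\Xi f$, where $f$ involves neither $z$
nor the factors of $\Xi$.

In $\BBB$ one has $\Xi\,\partial z=\Xi\,q$, where $q\in\Sym^2X_\ev$ is, up to
a nonzero scalar, the intersection form on $H_2(M)$. The part of
$\partial(z\,\Xi f)$ not involving $z$ is thus $q\,\Xi f$. If $q\ne0$ and
$f\ne0$, this is nonzero, so $z\,\Xi f$ is not a cocycle. This proves the
bound for $d\ge4$.

Let $d=3$. By Lemmas~\ref{principal-lemma} and \ref{Laplace-lemma}, each
multidegree in which $H^i(\BBB)\ne0$ contains a monomial with $\#y=0$ or with
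$\#\eta\ge m$. Now \eqref{excess-one} is positive only for type $(1,1,0)$ and
for the $y_u$. So in the first case $\phi\le i+\beta_i$. For the second case,
note that
$$
\tfrac32\deg-\phi=\tfrac32j+k+b-3
$$
equals $-\frac12$ on type $(1,1,0)$, is at least $\frac12$ on each
$\eta_{\alpha u}$, and is nonnegative on all other generators. Hence
$\phi\le i+\beta_i+\frac12(i-\beta_i-m)$, and the bound follows.

\subsection{Lower bounds}
Assume $\beta>0$. Since $d\ge3$, equation \eqref{term-rule} shows that every
term of every coboundary contains a generator with $j\ge2$. So it is enough to
exhibit nonzero monomial cocycles in generators with $j\le1$. The generators
of type $(1,1,1)$ are cocycles of degree $1$ and level $1$, and there are as
many of them as we wish.

If $\epsilon_i=0$, multiply $\beta_i$ distinct generators of type $(1,1,0)$ by
$i-\beta_i$ distinct generators of type $(1,1,1)$. If $d=4$ and
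$\epsilon_i=1$, multiply $z\,\Xi$ by $i-\beta-3$ distinct generators of type
$(1,1,1)$; this is a cocycle because $q=0$.

Finally let $d=3$ and $\epsilon_i>0$, and fix $u=(2,w)$. In $\BBB$, every term
of $\partial y_u$ contains either a factor of $\Xi$ or some $\eta_{\alpha u}$.
So
$$
\Xi\,\eta_{1u}\cdots\eta_{mu}\,y_u^{\,\epsilon_i}
$$
is a cocycle. If $i-\beta-m$ is odd, multiply it by one more generator of type
$(1,1,1)$.

In every case the resulting cocycle has degree $i$ and level
$i+\beta_i+\epsilon_i$. \qed

\section{Further questions and remarks}\label{remark-section}

\subsection{Does $\RR^d$ stabilize fastest?}
This question is raised in \cite[\S11.1]{HR}, where an example of
Wiltshire-Gordon answers it negatively in degree $1$.
Theorem~\ref{surface-thm} shows that no surface is slower than the plane, in
any degree. On the other hand, Theorem~\ref{slope-thm} gives an asymptotic
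positive answer for orientable manifolds, since these all have
$\sigma(M)\ge3/(d-1)=\sigma(\RR^d)$. The M\"obius band, with $\sigma=5/2$,
shows that orientability is needed.

\subsection{The slope is not a homotopy invariant}
The $8$-manifolds $S^4\times\RR^4$ and $\mathbb H\PP^2\setminus\{p\}$ are both
homotopy equivalent to $S^4$. The first has $r_2=4$ and $\sigma=1/2$. The
second has $r_2=\infty$ and $\sigma=3/7$.

\subsection{The remaining error term}
We have not determined $s_i(M)$ exactly for all nonorientable $3$-manifolds,
nor for all manifolds with $d\ge3$ and $H_1(M;\QQ)=0$. For these,
Theorem~\ref{slope-thm} determines $\max_{j\le i}s_j(M)$ only up to a bounded
error. Lemma~\ref{onset-lemma} turns this error into a finite computation for
each $i$.

\begin{qn}
Is $\max_{j\le i}s_j(M)-\sigma(M)i$ always eventually periodic in $i$? Does it
depend only on homology and the intersection product, or can Massey products
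affect it?
\end{qn}

\end{document}
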